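\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sg}{\mathfrak S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[A short proof of a sharp inequality on the semi-axis]
{A short proof of a sharp spectral inequality for Schr\"odinger operators on the semi-axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the sharp Lieb--Thirring inequality of Exner, Laptev and Usman for Schr\"odinger operators on the semi-axis with a matrix potential and a Robin boundary condition. The boundary condition is replaced by an explicit potential on the negative semi-axis. The inequality needed on the whole line then follows by integrating a sum of two squares.
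\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $-\lambda_n$ be the negative eigenvalues of a Schr\"odinger operator $-\Delta-V$ in $L^2(\R^d)$ with $V\ge0$. The inequalities of Lieb and Thirring \cite{LT} compare their moments with an integral of the potential,
\begin{equation}\label{LT}
\sum_n\lambda_n^\gamma\le L_{\gamma,d}\int_{\R^d}V^{\gamma+d/2}\,dx .
\end{equation}

\medskip
\noindent
For $d=1$ the best constants are now known. The value $L_{3/2,1}=3/16$ comes from trace formulae \cite{GGKM,LT}, and larger $\gamma$ were treated in \cite{AL}. The case $\gamma=1/2$ was settled in \cite{HLT}, the case $\gamma=1$ by Read and Schulz \cite{RS}, and the range $1/2<\gamma<3/2$ in the recent preprints \cite{O1,O2}. Laptev and Weidl \cite{LW} showed that the constant $3/16$ remains valid for matrix potentials, and deduced the best constants in \eqref{LT} for $\gamma\ge3/2$ in every dimension. Benguria and Loss \cite{BL1} reproved the matrix inequality by the commutation method, which removes the eigenvalues one after another.

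\medskip
\noindent
Our subject is the operator in $L^2(\R_+,\C^N)$, $\R_+=(0,\infty)$, given by
\begin{equation}\label{H}
\mathcal H\varphi=-\varphi''-V\varphi,\qquad \varphi'(0)=\Sg\,\varphi(0).
\end{equation}
Here $V(x)$ and $\Sg$ are Hermitian $N\times N$ matrices and $\Tr V^2\in L^1(\R_+)$. As usual, $\mathcal H$ is defined by the quadratic form
\[
h[u]=\int_0^\infty\big(|u'|^2-\langle Vu,u\rangle\big)\,dx+\langle\Sg u(0),u(0)\rangle,
\qquad u\in H^1(\R_+,\C^N).
\]
This form is closed and bounded below, because $\|u\|_\infty^2\le2\|u\|\,\|u'\|$ makes the terms containing $V$ and $\Sg$ infinitesimally small relative to $\|u'\|^2$.

\medskip
\noindent
We give a new proof of the following result of Exner, Laptev and Usman \cite[Theorem 1.1]{ELU}.

\begin{theorem}\label{main}
Suppose that $V\ge0$ and $\Tr V^2\in L^1(\R_+)$. Then $\mathcal H$ has discrete negative spectrum. If $-\lambda_1<-\lambda_2<\dots$ are its negative eigenvalues and $\varkappa_1,\varkappa_2,\dots$ their multiplicities, then
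\begin{multline}\label{ELU}
\frac34\,\lambda_1\Tr\Sg+\frac12\,(2\varkappa_1-N)\,\lambda_1^{3/2}+\sum_{n\ge2}\varkappa_n\lambda_n^{3/2}\\
\le\frac3{16}\int_0^\infty\Tr V^2\,dx+\frac14\Tr\Sg^3 .
\end{multline}
\end{theorem}

\noindent
If there is no negative spectrum we put $\lambda_1=0$. In terms of the polynomial
\[
p_k(s)=s^3-3k^2s+2k^3=(s-k)^2(s+2k),
\]
the inequality \eqref{ELU} reads
\begin{equation}\label{ELU2}
\sum_{n\ge1}\varkappa_n\lambda_n^{3/2}\le\frac3{16}\int_0^\infty\Tr V^2\,dx+\frac14\Tr p_k(\Sg),
\qquad k=\sqrt{\lambda_1}.
\end{equation}

\medskip
\noindent
{\bf Example.}
{\it Let $N=1$, $k>0$, $x_0\in\R$ and
\[
V(x)=2k^2\sech^2k(x-x_0),\qquad \Sg=\sigma=k\tanh kx_0 .
\]
The ground state is $\sech k(x-x_0)$, so that $\lambda_1=k^2$. The substitution $t=\tanh k(x-x_0)$ gives
\[
\frac3{16}\int_{-\infty}^\infty V^2\,dx=k^3,\qquad \frac3{16}\int_{-\infty}^0V^2\,dx=\frac14\,p_k(\sigma).
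\]
Hence \eqref{ELU2} is an equality, and its boundary term is the contribution of the part of the soliton $V$ that lies to the left of the origin.}

\medskip
\noindent
The proof follows this example. For arbitrary $V$ and $\Sg$ we attach an explicit potential on the negative semi-axis, which accounts for the boundary term and does not raise the eigenvalues (Lemma \ref{left}). On the whole line we use one pointwise identity (Lemma \ref{line}). The same argument gives slightly more, namely that eigenvalues of $\Sg$ above $\sqrt{\lambda_1}$ need not be counted.

\begin{corollary}\label{cor}
In \eqref{ELU2} one may replace $p_k(\Sg)$ by $(k-\Sg)_+^2(\Sg+2k)$, where $t_+=\max\{t,0\}$.
\end{corollary}

\noindent
For $N=1$ and $V\in L^1\cap L^2$ this was already shown by Schimmer \cite[Section 4.2]{S}.

\medskip
\noindent
The proof in \cite{ELU} starts from compactly supported potentials. It constructs a matrix solution at the ground state energy, establishes its invertibility and its behaviour at infinity, and removes the ground state by a commutation. It then applies the theorem of \cite{LW,BL1} to the resulting Dirichlet operator and concludes by approximation. For $N=1$, Schimmer \cite{S} derives \eqref{ELU} from a stronger inequality, which he obtains by repeated double commutation using the asymptotics of the eigenfunctions. The proof below needs none of these steps and quotes no spectral inequality. Of the eigenfunctions it uses only the values of $h$ on their linear combinations.

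\medskip
\noindent
{\bf Remark.}
{\it Lemma \ref{line} is the Laptev--Weidl inequality in variational form, and its proof is close to several earlier arguments. Cumulative mass was used for one function by Benguria and Loss \cite{BL2}. Read and Schulz \cite{RS} completed a square with the cumulative mass matrix of an orthonormal family to treat $\gamma=1$. A matrix path $B$ from $K$ to $-K$, a total derivative of the type appearing in \eqref{squares}, and a triangular recombination of trial functions all occur in \cite{O1,O2} for $1/2<\gamma<3/2$, where the path is found by a topological continuation argument. What we add is that for $\gamma=3/2$ an explicit path and an explicit cubic term suffice. In Lemma \ref{left}, the integration of the Riccati equation is the computation of \cite{BL1,ELU}, applied to a solution of the free equation. We do not know of an earlier use of such an extension to prove \eqref{ELU}.}

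\section{Two auxiliary results}

\noindent
For a matrix $A$ we write $|A|^2=\Tr A^*A$, and we identify numbers with multiples of the identity matrix. We begin with the whole line.

\begin{lemma}\label{line}
Let $U$ be a Hermitian $N\times N$ matrix function with $\Tr U^2\in L^1(\R)$, and put
\[
q[\psi]=\int_\R\big(|\psi'|^2-\langle U\psi,\psi\rangle\big)\,dx .
\]
Let $\psi_1,\dots,\psi_m\in H^1(\R,\C^N)$ be orthonormal in $L^2$ and satisfy $q[\psi_j]\le-\mu_j<0$. Then
\[
\sum_{j=1}^m\mu_j^{3/2}\le\frac3{16}\int_\R\Tr U^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $W(x)$ be the $N\times m$ matrix with columns $\mu_j^{1/4}\psi_j(x)$, and let $K=\operatorname{diag}(\mu_1^{1/2},\dots,\mu_m^{1/2})$. The assumptions give
\begin{equation}\label{W}
\int_\R W^*W\,dx=K,\qquad \int_\R\big(|W'|^2-\Tr W^*UW\big)\,dx\le-\Tr K^3 .
\end{equation}
The Hermitian $m\times m$ matrix
\[
B(x)=K-2\int_{-\infty}^xW^*W\,dy
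\]
therefore runs from $B(-\infty)=K$ to $B(+\infty)=-K$. Since $B'=-2W^*W$, cyclicity of the trace yields
\[
(\Tr WBW^*)'=2\operatorname{Re}\Tr W'BW^*-2\,|WW^*|^2,\qquad (\Tr B^3)'=-6\,|WB|^2 .
\]
Expanding the two squares on the left below, we thus find that almost everywhere
\begin{multline}\label{squares}
|W'-WB|^2+\frac18\,|U-4WW^*|^2\\
=|W'|^2-\Tr W^*UW+\frac18\Tr U^2-\Big(\Tr WBW^*+\frac16\Tr B^3\Big)'.
\end{multline}
The matrix $B$ is bounded, and $W\in H^1$ is bounded and tends to zero at $\pm\infty$. Integrating \eqref{squares} over $\R$ and using \eqref{W}, we obtain
\[
0\le-\Tr K^3+\frac18\int_\R\Tr U^2\,dx+\frac13\Tr K^3 .
\]
This is the assertion, as $\Tr K^3=\sum_j\mu_j^{3/2}$.
\end{proof}

\noindent
The second lemma expresses the boundary term of $h$ as an energy on $\R_-=(-\infty,0)$.

\begin{lemma}\label{left}
Let $k>0$ and let $\Sg+k$ be positive definite. There is a Hermitian matrix function $V_0$ on $\R_-$ with
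\begin{equation}\label{cost}
\frac3{16}\int_{-\infty}^0\Tr V_0^2\,dx=\frac14\Tr p_k(\Sg),
\end{equation}
and a linear map $a\mapsto v_a$ from $\C^N$ to $H^1(\R_-,\C^N)$, such that $v_a(0)=a$ and
\begin{equation}\label{energy}
\int_{-\infty}^0\big(|v_a'|^2-\langle V_0v_a,v_a\rangle+k^2|v_a|^2\big)\,dx=\langle\Sg a,a\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $x\le0$ the matrix
\[
\Phi(x)=\cosh kx-\frac{\sinh kx}{k}\,\Sg=e^{kx}+\frac{\sinh k|x|}{k}\,(\Sg+k)
\]
is positive definite, and $\Phi^{-1}$ decays exponentially at $-\infty$. Put
\[
F=-\Phi'\Phi^{-1},\qquad V_0=-2F',\qquad v_a=\Phi^{-1}a .
\]
All these matrices are real functions of $\Sg$, so they are Hermitian and commute. From the formula for $\Phi$ and from $\Phi''=k^2\Phi$ we get
\[
F(0)=\Sg,\qquad F(-\infty)=k,\qquad F'=F^2-k^2 .
\]
Hence $V_0^2=4(F^2-k^2)F'=\frac43\big(p_k(F)\big)'$, and \eqref{cost} follows because $p_k(k)=0$.

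Next, $v=v_a$ satisfies $v(0)=a$ and $v'=Fv$. As $F$ is bounded, $v\in H^1$. Since $F'+F^2=k^2-V_0$, we have
\[
\langle Fv,v\rangle'=\langle F'v,v\rangle+2\,|Fv|^2=|v'|^2+\langle(k^2-V_0)v,v\rangle .
\]
Integration over $\R_-$ gives \eqref{energy}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda=\max\{0,-\inf\operatorname{spec}\mathcal H\}$ and fix $k>\sqrt\Lambda$. If $\Sg a=\sigma a$ with $a\ne0$ and $\sigma<0$, then $u=e^{\sigma x}a$ satisfies $h[u]\le-\sigma^2\|u\|^2$, because $V\ge0$. Thus $\sigma^2\le\Lambda<k^2$. It follows that $\Sg+k$ is positive definite, and Lemma \ref{left} applies.

Let $U=V$ on $\R_+$ and $U=V_0$ on $\R_-$, and let $q$ be the corresponding form from Lemma \ref{line}. Extend $u\in H^1(\R_+,\C^N)$ to $\tilde u\in H^1(\R,\C^N)$ by setting $\tilde u=v_{u(0)}$ on $\R_-$. The map $u\mapsto\tilde u$ is linear and injective, and by \eqref{energy}
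\begin{equation}\label{glue}
q[\tilde u]=h[u]-k^2\int_{-\infty}^0|\tilde u|^2\,dx .
\end{equation}
Consequently, for every $\mu\le k^2$,
\begin{equation}\label{transfer}
h[u]\le-\mu\|u\|^2\quad\Longrightarrow\quad q[\tilde u]\le-\mu\|\tilde u\|^2 .
\end{equation}

Suppose now that $u_1,\dots,u_m\in H^1(\R_+,\C^N)$ are linearly independent and that $\mu_1,\dots,\mu_m\in(0,\Lambda]$ satisfy
\begin{equation}\label{flag}
h[u]\le-\mu_j\|u\|^2\quad\text{for all }u\in\operatorname{span}\{u_1,\dots,u_j\},\quad j=1,\dots,m.
\end{equation}
The Gram--Schmidt process gives orthonormal $\psi_j\in\operatorname{span}\{\tilde u_1,\dots,\tilde u_j\}$, and $q[\psi_j]\le-\mu_j$ by \eqref{transfer}. Lemma \ref{line} and \eqref{cost} then imply
\begin{equation}\label{finite}
\sum_{j=1}^m\mu_j^{3/2}\le\frac3{16}\int_\R\Tr U^2\,dx
=\frac3{16}\int_0^\infty\Tr V^2\,dx+\frac14\Tr p_k(\Sg).
\end{equation}
This also holds, trivially, for $m=0$.

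We use \eqref{finite} twice. First, for $0<\varepsilon\le\Lambda$, any $m$ independent vectors in the spectral subspace of $\mathcal H$ for $[-\Lambda,-\varepsilon]$ satisfy \eqref{flag} with all $\mu_j=\varepsilon$. By \eqref{finite} this subspace has finite dimension. Hence the negative spectrum is discrete and $\Lambda=\lambda_1$.

Second, let $-\mu_1\le\dots\le-\mu_m$ be the lowest $m$ negative eigenvalues, repeated according to multiplicity. Corresponding orthonormal eigenfunctions satisfy \eqref{flag}. Taking the supremum over $m$ in \eqref{finite} and letting $k\downarrow\sqrt{\lambda_1}$, we arrive at \eqref{ELU2}, which is \eqref{ELU}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In the preceding proof, apply Lemma \ref{left} to the matrix $\Sg_k=k-(k-\Sg)_+$ instead of $\Sg$. The matrix $\Sg_k+k$ is still positive definite. Since $\Sg_k\le\Sg$, the relation \eqref{glue} holds with $\le$ in place of $=$, which suffices for \eqref{transfer}. We obtain \eqref{finite} with $p_k(\Sg)$ replaced by $p_k(\Sg_k)=(k-\Sg)_+^2(\Sg+2k)$. This expression is continuous in $k$, so we may again let $k\downarrow\sqrt{\lambda_1}$.
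\end{proof}

\end{document}
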